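\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Existence of Equilibrium in a Finite-Household Monocentric City with Endogenous Parcels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the existence of Walrasian equilibrium in a monocentric city whose finitely many households choose arbitrary measurable parcels. For identical households with a convex marginal rate of substitution, Fujishima (2026) obtained a rent that deters small deviations, under a curvature condition and a slack condition. We remove both conditions and deter all deviations, with a rent given by an explicit series. We then prove existence for arbitrary incomes, for different utility functions whose bid rents are ranked by steepness, and for different commuting costs under an extension of this ranking. With quasilinear preferences and a common commuting cost, the ranking is also necessary: a set of types admits an equilibrium in every city if and only if their demand curves for land do not cross. Convexity cannot be dropped either, although it is not needed for sufficiently many small identical households.
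\end{abstract}

\section{Introduction}

In the monocentric city with a continuum of households, the equilibrium rent is the upper envelope of the bid rents \citep{fujita1989}. When households are finite in number, each of them pays for a stretch of land along which the rent varies, and this recipe no longer works. \citet[hereafter BF]{bf1992} construct an equilibrium for the finite city when lots must be intervals. \citet{fujishima2026} lets households buy any measurable set and charges commuting costs at its centroid. Equilibrium parcels then turn out to be intervals, but the option of buying detached land destroys the rent that BF use.

Whether some other rent takes its place is the main question left open by that paper. Its existence theorem concerns identical households, requires two conditions on endogenous quantities, and controls only small deviations. Its results on contiguity, sorting, and efficiency therefore describe equilibria whose existence was supported only by numerical examples.

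We first show that identical households always have an equilibrium if their marginal rate of substitution is convex in land (Theorem \ref{thm:hom}). The argument treats location as a function of rent. Under a convex rent, the choice among all measurable sets reduces to the choice of one number, the rent at the back of the lot. Households are indifferent over this number when the inverse rent function solves a linear difference equation, whose right-hand side is the compensated demand for land. Convexity of the marginal rate of substitution makes this demand convex, and the equation then has a convex solution.

We then turn to heterogeneous households (Theorem \ref{thm:het}). With a common commuting cost and normal land, an equilibrium exists whenever bid rents are ranked by steepness in the usual sense of the continuum model. This covers every income distribution under a common utility function. The theorem also allows commuting costs to differ. A separate construction handles Cobb--Douglas households whose commuting costs are proportional to income. The continuum model leaves their arrangement undetermined, whereas the finite city has an equilibrium and always places the rich inside (Theorem \ref{thm:cd}).

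Finally, we show that existence does not hold unconditionally. For quasilinear types with a common commuting cost, the ranking is necessary and sufficient for an equilibrium to exist in every city populated by those types (Theorem \ref{thm:iff}). Two Cobb--Douglas households can already fail to have an equilibrium (Example \ref{ex:cd}). So can identical households with a nonconvex marginal rate of substitution (Example \ref{ex:nonconvex}), but for smooth preferences this failure disappears once households are small and numerous (Proposition \ref{prop:large}).

Sections \ref{sub:relation} and \ref{sub:lit} place these results in the literature. Section \ref{sec:hom} sets up the model and treats identical households, and Section \ref{sec:het} treats heterogeneous ones. Section \ref{sec:welfare} derives a second welfare theorem, and Section \ref{sec:conclusion} lists what remains open. Appendix \ref{app} contains the inductive construction behind Theorem \ref{thm:het}.

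\subsection{Relation to Fujishima (2026)}\label{sub:relation}

Theorem 2 of \citet{fujishima2026} assumes identical households, a convex marginal rate of substitution, normal land, a curvature condition on neighboring lot sizes, and a slack condition on expenditures. It yields a strictly convex rent that meets all budgets and makes each parcel a strict \emph{local} optimum. Theorem \ref{thm:hom}(ii) below reaches the same conclusion without the last three hypotheses and makes each parcel a \emph{global} optimum. The curvature condition is a real restriction. By Remark 2 of that paper, it fails for Cobb--Douglas preferences with land share $1/4$ when the agricultural rent is small, since $8/3<2(1+3^{-3/4})$.

The two rents are different. The earlier one is interpolated between envelopes of bid rents, parcel by parcel, and we do not decide whether it is globally supporting. Ours ties together the rent profiles of all parcels. For heterogeneous households, the earlier paper gives sorting results and a strategy for local support, but no existence theorem.

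We take from that paper the model, the pointwise first-order condition, and the first welfare theorem. The observation that intervals are optimal under convex rents is its Lemma 5. Our Lemma \ref{lem:verify} adds a formula for the cost of the best interval. The paper also reports, in a supplement available on request, a failure of existence without convexity. Example \ref{ex:nonconvex} is a self-contained instance of this fact.

\subsection{Related Literature}\label{sub:lit}

BF prove existence in the interval model for a common utility function, a common commuting cost, and arbitrary incomes. The idea of keeping households indifferent along a continuum of lots goes back to them, although their rent has flat pieces that are not admissible here. As \citet{fujishima2026} recounts, they anticipated an extension to different utility functions ranked by bid-rent steepness. Corollary \ref{cor:classes}(a) is a result of this kind for the larger choice set. \citet{bd2004} study equilibrium with measurable parcels in general exchange economies.

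Our tools come from two other fields. Convex and principal solutions of difference equations are classical \citep{norlund1924,john1939,krull1948}; see \citet{mz2022} for a modern account. The series in Theorem \ref{thm:hom} and the integral in Theorem \ref{thm:cd} are solutions of this type. The planner's problem is a scheduling problem in which lots are jobs and centroids are mean busy times \citep{goemans1997}. Lemma \ref{lem:structure} uses the ratio rule of \citet{smith1956} and the positional costs of \citet{vickson1980}. Theorem \ref{thm:iff} is in the spirit of the maximal domain theorem for indivisible goods \citep{gs1999,yang2015}.

\section{The Homogeneous-Household City}\label{sec:hom}

This section describes the model, gives one necessary and one sufficient set of conditions for equilibrium, and applies them to identical households. Household subscripts are kept until Section \ref{sub:prices}, because Section \ref{sec:het} uses both sets of conditions.

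\subsection{Environment and Preferences}

Land is the half-line $[0,\infty)$, with the central business district (CBD) at $0$. It belongs to absentee landlords and earns $p_A>0$ in agriculture. A \emph{parcel} is a bounded measurable set $A$ of measure $|A|>0$, taken up to null sets. Its centroid is $r_c(A)=|A|^{-1}\int_Ar\,dr$. There are $N\ge2$ households. Household $i$ has income $w_i>0$ and commuting cost $t_i>0$. Under a rent function $p$, the parcel $A$ gives it utility $U_i(z,|A|)$, where $z=w_i-\int_Ap-t_ir_c(A)$.\footnote{\citet{fujishima2026} gives households a mass $m$. Measuring distance in units of $m$ yields the present model with $mt_i$ in place of $t_i$. That paper also truncates land at a nonbinding edge $\hat r$. Our equilibria remain equilibria under any truncation beyond the city.}

\begin{assumption}[Regularity]\label{ass:reg}
Each household is of one of two kinds.
\begin{enumerate}[label=(\alph*)]
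\item \emph{Standard}: $U_i$ is $C^2$ and strictly quasi-concave on $(0,\infty)^2$, with positive partial derivatives. It tends to $-\infty$ as $z\downarrow0$ and as $s\downarrow0$, and to $\infty$ as $z\to\infty$. The marginal rate of substitution takes every positive value along each indifference curve.
\item \emph{Quasilinear}: $U_i(z,s)=z+V_i(s)$ with $z\in\mathbb R$, where $V_i$ is $C^2$ and strictly concave, $V_i(0+)=-\infty$, and $V_i'$ has range $(0,\infty)$.
\end{enumerate}
\end{assumption}

Case (a) is Assumptions 1--3 of \citet{fujishima2026}, and case (b) covers the examples there. Bundles outside the domain of $U_i$ have utility $-\infty$. Define $Z_i$ by $U_i(Z_i(s,u),s)=u$, and let $MRS_i=-\partial Z_i/\partial s$. Assumption \ref{ass:reg} is maintained throughout, and the next two are used only where cited.

\begin{assumption}[Convexity]\label{ass:convex}
$MRS_i(s,u)$ is convex in $s$ for all $i$ and $u$.
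\end{assumption}

\begin{assumption}[Normality]\label{ass:normal}
$MRS_i(s,u)$ is nondecreasing in $u$ for all $i$ and $s$.
\end{assumption}

For a unit price of land $q>0$, let
\[
e_i(q,u):=\min_{s>0}\{Z_i(s,u)+qs\},
\]
and let $\sigma_i(q,u)$ be the minimizer, the compensated demand for land. Both functions are continuous, $\partial e_i/\partial q=\sigma_i$, and $\sigma_i(\cdot,u)$ is the inverse of $MRS_i(\cdot,u)$, so it decreases strictly to $0$. The function $e_i$ increases strictly and without bound in $u$. For a standard household, $e_i$ and $\sigma_i\le e_i/q$ tend to $0$ as $u\to-\infty$. For a quasilinear one, $e_i(q,u)=u+e_i(q,0)$.

A convex and strictly decreasing function has a negative derivative and a convex inverse. Under Assumption \ref{ass:convex}, therefore, $\sigma_i$ is $C^1$, has $\partial\sigma_i/\partial q<0$, and is convex in $q$.

\begin{definition}[Walrasian equilibrium]
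An equilibrium consists of a boundary $\bar r$, a partition of $[0,\bar r]$ into parcels $\Omega_1,\dots,\Omega_N$, and a locally integrable rent $p\ge p_A$ that equals $p_A$ beyond $\bar r$, such that $\Omega_i$ maximizes the utility of household $i$ among all parcels.
\end{definition}

Write $\Phi_i(A):=Z_i(|A|,u_i)+\int_Ap+t_ir_c(A)$. Since $Z_i$ increases strictly in $u$, the parcel $\Omega_i$ maximizes utility, with value $u_i$, if and only if
\begin{equation}\label{eq:dual}
\min_A\Phi_i(A)=\Phi_i(\Omega_i)=w_i .
\end{equation}
Given an order of the households from the CBD outward, we use the notation
\begin{equation}\label{eq:levels}
v_i:=t_1+\dots+t_i,\qquad T:=v_N,\qquad \bar p:=p_A+T,\qquad q_i:=\bar p-v_i+\frac{t_i}2,
\end{equation}
with $v_0=0$.

\subsection{Equilibrium Allocations and Bid Rents}

The first lemma is needed only for the negative results, for the ordering in Theorem \ref{thm:cd}, and in Section \ref{sec:welfare}. Most of it is in \citet{fujishima2026}, where heterogeneous households are assumed to have distinct bid-rent slopes. The proof shows that ties cannot occur.

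\begin{lemma}[Structure of equilibria]\label{lem:structure}
In an equilibrium with utilities $u_i$, the households can be labeled so that $\Omega_i=[x_{i-1},x_i]$ with $x_0=0$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item The lot sizes are $s_i=\sigma_i(q_i,u_i)$, the ratios $b_i:=t_i/s_i$ decrease strictly in $i$, and the order minimizes $\sum_ie_i(q_i,u_i)$ among all orders.
\item With $\Psi_i(r):=q_i-b_i(r-r_c(\Omega_i))$, we have $p\le\Psi_i$ a.e.\ on $\Omega_i$ and $p\ge\Psi_i$ a.e.\ elsewhere.
\item The discount $d_i:=\int_{\Omega_i}(\Psi_i-p)$ lies in $[0,t_is_i/2]$, and $w_i=e_i(q_i,u_i)+t_ir_c(\Omega_i)-d_i$.
\item $\partial^2Z_1(s_1,u_1)/\partial s^2\ge b_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For disjoint parcels $A_i$, let $C:=\sum_i\{Z_i(|A_i|,u_i)+p_A|A_i|+t_ir_c(A_i)\}$ be the resource cost. Then
\begin{equation}\label{eq:cost}
\sum_i\Phi_i(A_i)=C+\int_{\bigcup A_i}(p-p_A).
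\end{equation}
The equilibrium minimizes the left side and maximizes the integral, so it minimizes $C$.

Let $s_i=|\Omega_i|$, take any labeling with $b_1\ge\dots\ge b_N$, and set $b_{N+1}=0$. For parcels of these sizes,
\[
\sum_it_ir_c(A_i)=\sum_i(b_i-b_{i+1})\int_{A_1\cup\dots\cup A_i}r\,dr .
\]
This is minimized by consecutive intervals starting at $0$, and only by them if the $b_i$ are distinct. Consecutive intervals in any order and of any sizes $s_i'$ cost $\sum_i\{Z_i(s_i',u_i)+q_is_i'\}$. Minimality of $C$ therefore gives $s_i=\sigma_i(q_i,u_i)$ and the optimality of the order. If $b_i=b_{i+1}$, the same holds after these two households are exchanged. The exchange alters $q_i$ but not $s_i$, which is impossible. This proves (i) and the form of the parcels.

Adding a set $B$ to $\Omega_i$ within a bounded region changes $\Phi_i$ by $\int_B(p-\Psi_i)+o(|B|)$, and removing one has the opposite effect. This gives (ii). Next, $\Psi_i(x_i)=q_i-t_i/2=\Psi_{i+1}(x_i)$, where $\Psi_{N+1}:=p_A$. On $\Omega_i$ we thus have $p\ge\Psi_{i+1}\ge q_i-t_i/2$. Since $\int_{\Omega_i}\Psi_i=q_is_i$, (iii) follows. Finally, $p\le\Psi_2$ on $\Omega_2$, so extending $\Omega_1$ by $\varepsilon$ changes $\Phi_1$ by at most $(\partial^2Z_1/\partial s^2-b_2)\varepsilon^2/2+o(\varepsilon^2)$. This gives (iv).
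\end{proof}

\subsection{Household Optimization under Convex Rents}

A \emph{schedule} is a continuous convex function $X$ that vanishes on $(-\infty,0]$ and is defined at least up to $T$. It is nonnegative and nondecreasing, and it increases strictly where it is positive. We read $X(v)$ as the location at which the rent is $\bar p-v$. Formally, $X$ induces the rent
\begin{equation}\label{eq:rent}
p(r):=\bar p-\max\{v\le T:X(v)\le r\},\qquad r\ge0 .
\end{equation}
This rent is convex and nonincreasing, and it equals $p_A$ from $X(T)$ on.

For a utility level $u_i$ and $v<\omega_i:=\bar p+t_i/2$, put
\[
I_i(v):=w_i-e_i(\omega_i-v,u_i),\qquad g_i(v):=I_i'(v)=\sigma_i(\omega_i-v,u_i),
\]
\[
D_iX(v):=\int_{v-t_i}^vX(y)\,dy,\qquad \Lambda_iX(v):=D_iX(v)-I_i(v).
\]
The function $g_i$ is positive and increasing, and it is convex under Assumption \ref{ass:convex}. Moreover,
\begin{equation}\label{eq:deriv}
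(\Lambda_iX)'(v)=X(v)-X(v-t_i)-g_i(v).
\end{equation}
The next lemma shows that $\Lambda_iX$, a function of one variable, bounds the excess of expenditure over income on all parcels.

\begin{lemma}[Reduction to a choice of rent level]\label{lem:verify}
Let $X$ be a schedule and $u_1,\dots,u_N$ utility levels such that, for every $i$,
\[
\Lambda_iX\ge0\ \text{ on }(-\infty,T],\qquad \Lambda_iX(v_i)=(\Lambda_iX)'(v_i)=0 .
\]
Then the rent \eqref{eq:rent} and the parcels $\Omega_i=[X(v_{i-1}),X(v_i)]$ form an equilibrium.
\end{lemma}

\begin{proof}
Fix $i$ and a parcel $A$ of measure $s$. If $s\le X(T)-X(T-t_i)$, choose $v\le T$ with $X(v)-X(v-t_i)=s$. Otherwise let $v=T$. Put $a=X(v-t_i)$, $b=a+s$, and $P=\bar p-v$. Then $p(b)=P$ and $p(a)\le P+t_i$, with equality if $a>0$. Since $p$ is convex, the line $\ell(r):=P+t_i(b-r)/s$ lies weakly above $p$ on $[a,b]$ and weakly below it elsewhere. Now
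\begin{equation}\label{eq:line}
\int_Ap+t_ir_c(A)=\int_A(p-\ell)+Ps+t_ib ,
\end{equation}
so $[a,b]$ is a cheapest parcel of measure $s$.

For $r\in[a,b]$, the difference $p(r)-P$ is the measure of $\{y\in(v-t_i,v):X(y)>r\}$. Integrating over $r$ gives $\int_a^bp=Ps+D_iX(v)-t_ia$. Adding the commuting cost $t_i(a+s/2)$, we obtain
\begin{equation}\label{eq:chain}
\Phi_i(A)\ge\Phi_i([a,b])=Z_i(s,u_i)+\Bigl(P+\frac{t_i}2\Bigr)s+D_iX(v)\ge w_i+\Lambda_iX(v)\ge w_i .
\end{equation}
For $A=\Omega_i$ we may take $v=v_i$. Then $s=g_i(v_i)=\sigma_i(P+t_i/2,u_i)$ by \eqref{eq:deriv}, and all inequalities in \eqref{eq:chain} are equalities. Hence \eqref{eq:dual} holds.
\end{proof}

\subsection{Supporting Prices}\label{sub:prices}

Households are now identical, and we drop the subscripts on their characteristics. By \eqref{eq:deriv}, $\Lambda X$ is constant on $[t,T]$ exactly when
\begin{equation}\label{eq:difference}
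X(v)-X(v-t)=g(v),\qquad t\le v\le T .
\end{equation}
We use two solutions of this equation. The first is
\[
R(v):=\sum_{n=0}^\infty\{g(v-nt)-g(-nt)\},\qquad v\le T .
\]
The second, $Q$, is defined on $[0,t]$ by
\[
Q(v):=\frac{g(t)}t\,v-\frac{g'(t)}{2t}\,v(t-v)
\]
and extended to $[0,T]$ by \eqref{eq:difference}. Since $Q'(t-)=Q'(0)+g'(t)$, it is $C^1$ on $[0,T]$ whenever $g$ is $C^1$.

\begin{theorem}[Existence with identical households]\label{thm:hom}
Let Assumption \ref{ass:convex} hold, and let $N$, $t$, $p_A$, and $w$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item There is an equilibrium, with some common utility $u$, in which the rent equals $P\in[p_A,\bar p]$ at the location
\begin{equation}\label{eq:explicit}
r=\sum_{n=0}^\infty\Bigl\{\sigma\bigl(P+(n+\tfrac12)t,u\bigr)-\sigma\bigl(\bar p+(n+\tfrac12)t,u\bigr)\Bigr\}.
\end{equation}
\item There is also an equilibrium in which the rent is strictly convex on the city and $\Omega_1,\dots,\Omega_N$ are the only optimal parcels.
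\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $|v|\le Mt$ with $M$ an integer. For $n\ge M$, the $n$th term of $R$ is at most $g((M-n)t)-g(-(M+n)t)$ in absolute value. By telescoping, the tail from $n_0\ge M$ is at most $2Mg((M-n_0)t)$. This bound decreases to $0$, locally uniformly in $u$ by Dini's theorem. Hence $R$ is continuous in $(v,u)$. It is convex and increasing in $v$ because each term is. Also, $R(0)=0$ and $R(v)-R(v-t)=g(v)$ for all $v\le T$.

Thus $X:=\max\{R,0\}$ is a schedule that satisfies \eqref{eq:difference}. For $v\le t$ we have $R(v)=g(v)+R(v-t)\le g(v)$, so $(\Lambda X)'(v)\le0$. Consequently, $\Lambda X$ attains its minimum at every point of $[t,T]$.

It remains to choose $u$ so that this minimum is zero. We have
\begin{equation}\label{eq:budget}
\Lambda X(t)=e(q_1,u)+\int_0^tX-w,\qquad 0\le\int_0^tX\le t\sigma(q_1,u).
\end{equation}
Take a compact interval $J$ of utility levels such that $e(q_1,u)+t\sigma(q_1,u)<w$ at its lower end and $e(q_1,u)>w$ at its upper end. By continuity, $\Lambda X(t)=0$ for some $u\in J$. Lemma \ref{lem:verify} applies, and \eqref{eq:explicit} is the equation $r=R(\bar p-P)$.

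(ii) Let $X=0$ on $(-\infty,0]$, and on $[0,T]$ let
\[
X(v):=(1-\varepsilon)R(v)+\varepsilon Q(v)+\eta\,\frac vt\sin\frac{2\pi v}t .
\]
We choose $\varepsilon,\eta>0$ uniformly for $u\in J$. Let $c:=\min_{u\in J}g'(-t)>0$. The first term of the series shows that $R$ has slope at least $c$ on $[-t,T]$. Hence $g(v)-R(v)=-R(v-t)\ge c(t-v)$ on $[0,t]$. On that interval, $Q$, $g$, and the sine term have uniformly bounded derivatives, and both $Q-g$ and the sine term vanish at $t$. For all small $\varepsilon$ and $\eta$, therefore, $X'(0+)>0$ and $X<g$ on $[0,t)$.

The function $Q(v)-cv^2/(2t)$ is convex on each $[v_{i-1},v_i]$, by induction from \eqref{eq:difference}. Being $C^1$, it is convex on $[0,T]$. So $X$ is strictly convex on $[0,T]$ once $\eta$ is small relative to $\varepsilon$. Then $X$ is a schedule whose rent is strictly convex on the city.

By \eqref{eq:deriv}, $(\Lambda X)'(v)$ is negative for $v<t$ and equals $\eta\sin(2\pi v/t)$ on $[t,T]$. The minimizers of $\Lambda X$ are thus exactly $v_1,\dots,v_N$. The bounds \eqref{eq:budget} still hold, so the minimum is zero for some $u\in J$, and Lemma \ref{lem:verify} gives an equilibrium. If a parcel $A$ is optimal, equality in \eqref{eq:chain} forces $v=v_i$ and $|A|=\sigma(q_i,u)$ for some $i$. Since $p-\ell$ then vanishes only at the endpoints of $\Omega_i$, \eqref{eq:line} gives $A=\Omega_i$.
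\end{proof}

\begin{example}[A rent in closed form]
For $U=z+\log s$, we have $\sigma=1/q$. With $\psi=\Gamma'/\Gamma$ the digamma function, \eqref{eq:explicit} becomes
\[
p(r)=t\,\psi^{-1}\Bigl(\psi\bigl(\tfrac{\bar p}t+\tfrac12\bigr)-tr\Bigr)-\frac t2 .
\]
Examples 1 and 2 of \citet{fujishima2026} take $N=2$, $t=1$, $p_A=1/2$, and $w=10$. In that economy, $p(r)=\psi^{-1}(\psi(3)-r)-1/2$ supports the parcels $[0,1/2]$ and $[1/2,3/2]$ at the utility level $9-\psi(3)\approx8.0772$.
\end{example}

\subsection{Nonconvex Marginal Rates of Substitution}

Assumption \ref{ass:convex} cannot be deleted from Theorem \ref{thm:hom} for any value of $N$.

\begin{example}[Nonexistence at every income]\label{ex:nonconvex}
Fix $N$, $t$, and $p_A$. Choose a smooth $\zeta$ with $\zeta''>0$ such that $\zeta$ and $-\zeta'$ are decreasing bijections of $(0,\infty)$, and
\[
-\zeta'(1)=q_1,\qquad-\zeta'(2)=q_2,\qquad\zeta''(1)<t/2 .
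\]
Then $Z(s,u)=\exp(u)\,\zeta(s\exp(-u))$ defines standard homothetic preferences with strictly normal land. In an equilibrium, identical households share a utility level $u$, and Lemma \ref{lem:structure}(i) gives $s_1=\exp(u)$ and $s_2=2\exp(u)$. Part (iv) then reads $\zeta''(1)\ge t/2$, which is false.
\end{example}

In this example the preferences depend on $t$. If preferences are fixed and a given population is divided into more and more households, existence is restored. In our units, this limit holds $T=Nt$ constant.

\begin{proposition}[Many small households]\label{prop:large}
Let $U$ be $C^3$ with $Z_{ss}>0$, and fix $w$, $p_A$, and $T$. The city with $N$ identical households and $t=T/N$ has an equilibrium for all sufficiently large $N$.
\end{proposition}

\begin{proof}
Take a compact interval $J$ of utility levels at whose ends $e(\bar p,u)-w$ has opposite signs. Uniformly in $u\in J$ and $N$, the functions $g$ and $g'$ are bounded and bounded away from $0$ on $[0,T]$, and $g''$ is bounded and equicontinuous. Let $X=Q$ on $[0,T]$ and $X=0$ to the left. Away from the points $v_i$,
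\[
tQ''(v)=g'(t)+t\sum_{n\ge0:\ v-nt>t}g''(v-nt)=g'(v)+o(1)
\]
uniformly as $N\to\infty$, because the sum is a Riemann sum. Also $Q'(0)=g(t)/t-g'(t)/2>0$ for large $N$. Hence $X$ is a schedule. Once $g(t)/t\ge\max g'$, we have $Q(v)\le g(t)v/t\le g(v)$ on $[0,t]$, so $\Lambda X$ is minimal throughout $[t,T]$. Since $q_1\to\bar p$ and $t\to0$, \eqref{eq:budget} shows that the minimum vanishes for some $u\in J$. Lemma \ref{lem:verify} completes the proof.
\end{proof}

\section{Heterogeneous Households}\label{sec:het}

Preferences, incomes, and commuting costs may now all differ. We state a ranking condition on these primitives and prove existence under it. We then examine commuting costs proportional to income, and finally show what goes wrong without a ranking.

\subsection{Ranked Households}

Let $\hat s_i(q,y)$ be the Marshallian demand for land at price $q$ and income $y$, so that $\hat s_i(q,e_i(q,u))=\sigma_i(q,u)$. For a standard household, set $\hat s_i=0$ when $y\le0$. Under Assumption \ref{ass:normal}, $\hat s_i$ is nondecreasing in $y$ and nonincreasing in $q$.

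In the continuum model, the bid-rent curve of household $i$ through the point $(r,q)$ has steepness $t_i/\hat s_i(q,w_i-t_ir)$. With a common $t$, bid rents are thus \emph{ranked by steepness} \citep{fujita1989} if
\begin{equation}\label{eq:steep}
\hat s_1(q,w_1-tr)\le\dots\le\hat s_N(q,w_N-tr)\qquad\text{for all }q>0,\ r\ge0 .
\end{equation}
The next assumption extends this condition to unequal commuting costs. It is imposed only above the utility level $\underline u_k$ defined by $e_k(\omega_k,\underline u_k)=w_k$.

\begin{assumption}[Ranking]\label{ass:rank}
The households can be labeled so that, for each $k<N$ and $j=k+1$, there is a number $h$ with $0\le h\le\max\{t_k-t_j,0\}$ and $h<p_A+t_k/2$ for which
\begin{equation}\label{eq:rank}
\hat s_j(q+\delta,\,w_j-\rho y)\ge\rho\,\hat s_k(q,\,w_k-y)
\end{equation}
whenever $q\ge p_A+t_k/2-h$ and $0\le y\le w_k-e_k(q,\underline u_k)$. Here
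\[
\rho:=\frac{t_j}{\min\{t_j+h,\,t_k\}},\qquad\delta:=h+\frac{t_j-t_k}2 .
\]
\end{assumption}

If $t_j=t_k$, then $\rho=1$ and $\delta=0$, and \eqref{eq:rank} is the inequality in \eqref{eq:steep}. If $t_j<t_k$, the choice $h=0$ gives $\rho=1$ and $\delta<0$, so it is enough that $j$ demands more land than $k$. In every case, the choice $h=\max\{t_k-t_j,0\}$ gives $\rho=t_j/t_k$ and $\delta=|t_j-t_k|/2$. Condition \eqref{eq:rank} then says that $j$ has the flatter bid rent even at a rent higher by $\delta$.

The ranking enters the construction only through the following lemma.

\begin{lemma}[Single crossing]\label{lem:cross}
Let Assumptions \ref{ass:normal} and \ref{ass:rank} hold, let $j=k+1$ and $u_k\ge\underline u_k$, and let $u_j$ be arbitrary. Let $v\le T$, and let $X$ be a schedule defined up to $v+h$.
\begin{enumerate}[label=(\roman*)]
\item $D_jX(v)\le\rho D_kX(v+h)$ and $(D_jX)'(v)\le\rho(D_kX)'(v+h)$.
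\item Suppose $I_k(v+h)\ge0$. If $I_j(v)\le\rho I_k(v+h)$, then $g_j(v)\ge\rho g_k(v+h)$. If $j$ is standard, then $\rho I_k(v+h)<w_j$.
\item If $\Lambda_jX(v')\le0\le\Lambda_kX(v'+h)$ for some $v'\le v$, then $\Lambda_jX(v)\le\rho\Lambda_kX(v+h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\lambda=\min\{t_j+h,t_k\}$. Each endpoint of $[v+h-\lambda,v+h]$ is at least the corresponding endpoint of $[v-t_j,v]$. For a nonnegative nondecreasing $f$, therefore,
\[
\frac1{t_j}\int_{v-t_j}^vf\le\frac1\lambda\int_{v+h-\lambda}^{v+h}f\le\frac1\lambda\int_{v+h-t_k}^{v+h}f .
\]
Apply this to $X$ and to its right derivative.

(ii) The pair $q=\omega_k-v-h$, $y=I_k(v+h)$ lies in the range of Assumption \ref{ass:rank}, and $q+\delta=\omega_j-v$. Hence $\hat s_j(q+\delta,w_j-\rho y)\ge\rho g_k(v+h)>0$, which proves the second claim. The first follows from $g_j(v)=\hat s_j(q+\delta,w_j-I_j(v))$ and normality.

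(iii) On $[v',v]$, consider
\[
F:=\rho\Lambda_kX(\cdot+h)-\Lambda_jX=\{\rho D_kX(\cdot+h)-D_jX\}+\{I_j-\rho I_k(\cdot+h)\}.
\]
By (i), the first term is nonnegative and nondecreasing. Wherever $F<0$, the second term is therefore negative. Since $I_j\ge I_j(v')\ge D_jX(v')\ge0$, part (ii) applies at such points and gives $F'\ge0$. As $F(v')\ge0$, the function $F$ cannot become negative.
\end{proof}

\subsection{Existence and Construction}

We build the schedule from the CBD outward. Call a pair $(Y,u_k)$ \emph{adapted to $k$} if $Y$ is a schedule on $(-\infty,\omega_k)$, $\Lambda_kY\ge0$ everywhere, and $\Lambda_kY=0$ on $[v_k,\omega_k)$. Such a schedule supports household $k$ and leaves it indifferent to moving outward. The inequality $\Lambda_kY(0)\ge0$ says that $u_k\ge\underline u_k$, so Lemma \ref{lem:cross} is available.

To add the next household, we replace the last part of its stretch of $Y$ by a line segment. The slope of the segment is chosen to keep the schedule convex when it is continued by the new household's difference equation. Lemma \ref{lem:add} in Appendix \ref{app} carries out this step. What remains is to check that later steps never tempt an earlier household to move.

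\begin{theorem}[Existence with ranked households]\label{thm:het}
Under Assumptions \ref{ass:convex}--\ref{ass:rank}, there is an equilibrium with a convex rent in which the households are located in the order $1,\dots,N$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:add} provides pairs $(Y_k,u_k)$ adapted to $k=1,\dots,N$ such that, for $k<N$ and $j=k+1$:
\begin{enumerate}[label=(\alph*)]
\item $Y_j=Y_k$ on $(-\infty,v_k]$;
\item $\int_{-\infty}^v(Y_j-Y_k)\ge0$ for all $v\le T$;
\item if $t_j>t_k$, then $\Lambda_kY_j\ge0$ on $[v_k,v_j]$.
\end{enumerate}
Let $X=Y_N$. By (a), $X=Y_k$ up to $v_k$. Hence $\Lambda_kX\ge0$ up to $v_k$, and $\Lambda_kX(v_k)=(\Lambda_kX)'(v_k)=0$. By Lemma \ref{lem:verify}, it suffices to show that $\Lambda_kX\ge0$ on $[v_k,T]$. This holds for $k=N$. Suppose that it holds for $j=k+1$.

Consider first $v_k\le v\le\min\{v_j+h,T\}$. If $t_j>t_k$, then $h=0$, and (a) and (c) give $\Lambda_kX(v)\ge0$. If $t_j\le t_k$, then $v-t_k\le v_k$, so
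\[
\Lambda_kX(v)=\int_{v-t_k}^v(X-Y_k)=\int_{-\infty}^v(Y_N-Y_k)\ge0
\]
by (a) and (b).

If $v_j+h<T$, we now know that $\Lambda_jX(v_j)=0\le\Lambda_kX(v_j+h)$. Lemma \ref{lem:cross}(iii) gives $\rho\Lambda_kX(v+h)\ge\Lambda_jX(v)\ge0$ for $v_j\le v\le T-h$. This completes the downward induction.
\end{proof}

\begin{corollary}[Classes with an equilibrium]\label{cor:classes}
Under Assumptions \ref{ass:convex} and \ref{ass:normal}, an equilibrium exists in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item The commuting cost is common and bid rents are ranked by steepness.
\item The utility function is common, $w_1\le\dots\le w_N$, and $t_1\ge\dots\ge t_N$.
\item The utility function is common and quasilinear, and incomes and commuting costs are arbitrary.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (c), label the households by decreasing $t_i$. In all cases take $h=0$, so that $\rho=1$ and $\delta\le0$. Then \eqref{eq:rank} follows from \eqref{eq:steep} in case (a) and from the monotonicity of $\hat s$ in cases (b) and (c).
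\end{proof}

Case (b) includes arbitrary incomes with a common commuting cost, which is the heterogeneity that BF allow. Case (c) includes Example 3 of \citet{fujishima2026}.

\subsection{Commuting Costs Proportional to Income}

Let the utility function be common and $t_i=\tau w_i$. With $h=\max\{t_k-t_j,0\}$, condition \eqref{eq:rank} asks that $\hat s/t$ not fall as $t$ moves from $t_k$ to $t_j$, disposable income moves in proportion, and the price rises by $|t-t_k|/2$. Let $\varepsilon_y$ be the income elasticity of demand and $\varepsilon_q$ the absolute price elasticity. Differentiating along this path shows that it suffices to have
\[
|\varepsilon_y-1|\ge\varepsilon_q\,\frac t{2q},
\]
with the richer household ranked outside if $\varepsilon_y>1$ and inside if $\varepsilon_y<1$. This is the elasticity condition of the continuum model, with a margin that vanishes as households become small.

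The margin excludes Cobb--Douglas preferences, for which $\varepsilon_y=1$. \citet[Section 3.3.1]{fujishima2026} leaves open which arrangements arise in that case.

\begin{theorem}[The Cobb--Douglas city]\label{thm:cd}
Let $U=(1-\gamma)\log z+\gamma\log s$ with $0<\gamma<1$, and let $t_i=\tau w_i$. For all incomes an equilibrium exists, and in every equilibrium a richer household lives closer to the CBD than a poorer one.
\end{theorem}

\begin{proof}
Here $e(q,u)$ is proportional to $\exp(u)q^\gamma$, so we may describe utility levels by numbers $\kappa_i>0$ with $e(q,u_i)=t_i\kappa_iq^\gamma$.

For existence, label the households so that $t_1\ge\dots\ge t_N$. Let $K(x)=(x/2)/\sinh(x/2)$, which decreases from $1$ to $0$, and define
\[
H_t(y):=\frac\gamma{\Gamma(1-\gamma)}\int_0^\infty\{1-K(tx)\exp(-xy)\}\,x^{-1-\gamma}\,dx,\qquad y>0 .
\]
This function is positive, increasing, and concave. With $K$ replaced by $1$, the right side is $y^\gamma$. The mean of $\exp(-xy)$ over $|y-q|\le t/2$ is $\exp(-xq)/K(tx)$, so
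\begin{equation}\label{eq:mean}
\int_{q-t/2}^{q+t/2}H_t=tq^\gamma,\qquad q>t/2 .
\end{equation}
Moreover, $H_t$ increases in $t$ while its derivative in $y$ decreases in $t$. Hence $H_{t_i}/H_{t_{i+1}}$ is nonincreasing in $y$.

Let $X_i(v):=1/\tau-\kappa_iH_{t_i}(\bar p-v)$, with the $\kappa_i$ determined by $X_1(0)=0$ and $X_{i+1}(v_i)=X_i(v_i)$. By the monotone ratio, $X_{i+1}\le X_i$ to the left of $v_i$ and $X_{i+1}\ge X_i$ to the right. So $X:=\max\{0,X_1,\dots,X_N\}$ is a schedule that equals $X_i$ on $[v_{i-1},v_i]$. By \eqref{eq:mean}, $\Lambda_iX_i=0$ identically. Since $X\ge X_i$, the hypotheses of Lemma \ref{lem:verify} hold.

Now take any equilibrium, and suppose that $t_i<t_j$ for adjacent households $i$ and $j=i+1$. By Lyapunov's convexity theorem, some subset of $\Omega_j$ carries the fraction $t_i/t_j$ of its measure, of its first moment, and of its rent. With this subset, household $i$ can afford $t_i/t_j$ times the bundle of $j$. Hence $\kappa_i\ge\kappa_j$.

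Let $\mu(a)$ be the mean of $\gamma q^{\gamma-1}$ over the interval of length $a$ centered at $q_j+t_i/2$. Exchanging the two households lowers $q_i$ by $t_j$ and raises $q_j$ by $t_i$, so it reduces $\sum_le(q_l,u_l)$ by
\[
t_it_j\{\kappa_i\mu(t_j)-\kappa_j\mu(t_i)\}.
\]
This is positive, because $\mu$ increases strictly by the strict convexity of $q^{\gamma-1}$. We have contradicted Lemma \ref{lem:structure}(i).
\end{proof}

\subsection{Unranked Households}

If two demand curves cross, efficiency may require one type to live on both sides of the other. The two boundaries between the types then impose two conditions on a single difference in utility levels, and Lemma \ref{lem:structure}(ii) leaves too little freedom in the rent to meet both. This yields a converse to Corollary \ref{cor:classes}(a).

\begin{theorem}[Necessity of the ranking]\label{thm:iff}
Let $\mathcal T$ be a set of quasilinear types satisfying Assumption \ref{ass:convex}. The following are equivalent.
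\begin{enumerate}[label=(\roman*)]
\item Every city whose households have types in $\mathcal T$ and a common commuting cost has an equilibrium, whatever the population, $t$, and $p_A$.
\item For all $a,b\in\mathcal T$, either $\sigma_a\le\sigma_b$ everywhere or $\sigma_b\le\sigma_a$ everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{cor:classes}(a) shows that (ii) implies (i). Suppose that (ii) fails. Write $e_a(q)$ for $e_a(q,0)$, and let $f=e_b-e_a$, so that $f'=\sigma_b-\sigma_a$. After exchanging the names of the types if necessary, $f'$ is negative at some price and positive at a higher one. Between these prices, the minimum of $f$ lies below both endpoint values. By Sard's theorem, we can choose a regular value $f_0$ above this minimum and below both endpoint values. A component of $\{f<f_0\}$ is then an interval $(q^-,q^+)$ with
\[
f(q^-)=f(q^+)=f_0,\qquad f'(q^-)<0<f'(q^+).
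\]

For large $n$, let $t=(q^+-q^-)/n$ and $p_A=q^--9t/4$. Populate the city with $n$ households of type $b$ and four of type $a$, and suppose that it has an equilibrium. The prices $q_i$ are the numbers $q^-+(l+\frac14)t$ for $l=-2,\dots,n+1$. We have $f<f_0$ at the middle $n$ of them and $f>f_0$ at the other four. By Lemma \ref{lem:structure}(i), the order is $a,a,b,\dots,b,a,a$.

Every household $i$ thus has a neighbor $i'$ of its own type. Lot sizes are bounded and bounded away from zero as $n\to\infty$, and $s_i-s_{i'}=O(t)$. Hence $b_i-b_{i'}=O(t^2)$, and Lemma \ref{lem:structure}(ii) gives
\[
0\le d_i\le\int_{\Omega_i}(\Psi_i-\Psi_{i'})=\tfrac12|b_i-b_{i'}|s_i^2=O(t^2).
\]
By \eqref{eq:dual} and quasilinearity, $M_i:=w_i-u_i$ depends only on the type of $i$. With $P=q_i-t/2$, Lemma \ref{lem:structure}(iii) and a Taylor expansion give
\begin{align*}
M_{i+1}-M_i&=e_{i+1}(P-\tfrac t2)-e_i(P+\tfrac t2)+\tfrac t2(s_i+s_{i+1})+d_i-d_{i+1}\\
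&=e_{i+1}(P)-e_i(P)+O(t^2).
\end{align*}
At the two boundaries between types, $P$ equals $q^+-t/4$ and $q^--t/4$. Both $f(q^+-t/4)$ and $f(q^--t/4)$ are therefore $M_b-M_a+O(t^2)$. But
\[
f(q^--\tfrac t4)-f(q^+-\tfrac t4)=\tfrac t4\{f'(q^+)-f'(q^-)\}+o(t),
\]
which is not $O(t^2)$. Hence no equilibrium exists for large $n$.
\end{proof}

Nonexistence requires neither quasilinearity nor a large population. The households in the next example satisfy Assumptions 1--5 of \citet{fujishima2026}.

\begin{example}[Two Cobb--Douglas households]\label{ex:cd}
Let households $H$ and $L$ have land shares $\gamma_H=0.01$ and $\gamma_L=0.99$, and let $t_H=100$, $t_L=1$, and $p_A=20$. At marginal rate of substitution $q$, Cobb--Douglas preferences give $e=qs/\gamma$ and $Z_{ss}=q/\{(1-\gamma)s\}$. Write $\theta_i=s_i/t_i$ and $W_i=w_i/t_i$. By Lemma \ref{lem:structure}(iii),
\[
x_{i-1}\le W_i-q_i\theta_i/\gamma_i\le x_{i-1}+s_i/2 .
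\]

Suppose that $H$ lives inside, so that $q_H=71$ and $q_L=20.5$. Part (iv) of the lemma gives $\theta_L\ge99\theta_H/71$. Hence $W_L\ge(2050/71+100)\theta_H$, while $W_H\le7150\,\theta_H$. It follows that $W_L/W_H>0.018$.

Suppose that $L$ lives inside, so that $q_L=120.5$ and $q_H=70$. Part (i) gives $\theta_L<\theta_H$. Since $W_L\le(120.5/0.99+0.5)\theta_L$ and $W_H\ge7000\,\theta_H$, it follows that $W_L/W_H<0.0175$.

No equilibrium exists, therefore, when $0.0175\le W_L/W_H\le0.018$.
\end{example}

\section{Welfare}\label{sec:welfare}

Given utility levels $u_1,\dots,u_N$, call a family of disjoint parcels \emph{efficient} if it minimizes the resource cost $C$ in \eqref{eq:cost}. Equilibria are efficient by Theorem 3 of \citet{fujishima2026}. Global supporting prices now give the converse.

\begin{corollary}[Second welfare theorem]
Let Assumption \ref{ass:convex} hold, let the commuting cost be common, and suppose that $\sigma_1(\cdot,u_1)\le\dots\le\sigma_N(\cdot,u_N)$. Then every efficient allocation is an equilibrium allocation, with utilities $u_i$, for suitable incomes.
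\end{corollary}

\begin{proof}
Apply Corollary \ref{cor:classes}(a) to quasilinear households with $V_i=-Z_i(\cdot,u_i)$. This gives a rent $p$ and efficient parcels $\Omega_i$ that minimize the $\Phi_i$. Let $(A_i)$ be any efficient family. By \eqref{eq:cost}, $\sum_i\Phi_i(A_i)\le\sum_i\Phi_i(\Omega_i)$. Equality must hold, so each $A_i$ minimizes $\Phi_i$ and $\bigcup A_i$ contains $\{p>p_A\}$. As in the proof of Lemma \ref{lem:structure}, this union is an interval starting at $0$. Set $w_i=\Phi_i(A_i)$.
\end{proof}

These incomes are positive for standard households, and income does not affect the choices of quasilinear ones. With a common utility function and normal land, the hypothesis holds for all utility levels after relabeling. It cannot be omitted. Whenever two compensated demand curves cross, the same reduction and Theorem \ref{thm:iff} produce a city whose efficient allocation is not an equilibrium at any incomes. This happens for any two Cobb--Douglas types with different land shares.

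\section{Conclusion}\label{sec:conclusion}

Allowing households to choose arbitrary parcels preserves the existence of equilibrium when marginal rates of substitution are convex and households are identical or ranked. No curvature or slack condition is needed, and neither convexity nor the ranking can simply be removed.

Three questions remain. First, Theorem \ref{thm:iff} characterizes sets of quasilinear types, and we have no necessary and sufficient condition for an individual city. Second, Theorem \ref{thm:cd} shows that the margin in Assumption \ref{ass:rank} is not always needed when commuting costs differ, but we do not know the weakest ranking for that case. Third, we have constructed particular equilibria and have not determined the full range of equilibrium utility levels.

\appendix
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\section{An Auxiliary Lemma for Supporting Prices}\label{app}

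\begin{lemma}[Adding households one at a time]\label{lem:add}
Under Assumptions \ref{ass:convex}--\ref{ass:rank}, there are pairs $(Y_k,u_k)$ adapted to $k=1,\dots,N$ that have properties (a)--(c) in the proof of Theorem \ref{thm:het}.
\end{lemma}

\begin{proof}
Start from $Y_0=0$. Let $0\le k<N$, $j=k+1$, and $Y=Y_k$, and assume for $k\ge1$ that $(Y,u_k)$ is adapted to $k$. We write $Y'_-$ and $Y'_+$ for one-sided derivatives.

\medskip\noindent\emph{Step 1: the line segment.}
For a trial utility level $u$ of household $j$, define
\[
\beta:=\max\Bigl\{Y_-'(v_k)+g_j'(v_j),\ \frac{g_j(v_j)}{t_j}\Bigr\},\qquad
L(v):=Y(v_k)+g_j(v_j)-\beta(v_j-v).
\]
The second entry of the maximum gives $L(v_k)\le Y(v_k)$. The first is the left derivative at $v_j$ of the convex function $Y(\cdot-t_j)+g_j$, which agrees with $L$ at $v_j$. Hence
\begin{equation}\label{eq:below}
L(v)\le Y(v-t_j)+g_j(v),\qquad v\le v_j .
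\end{equation}
Let $X^u=Y$ up to $v_k$, and on $[v_k,v_j]$ let
\[
X^u(v):=\max\Bigl\{L(v),\ \min_{v_k\le y\le v}\{Y(y)+\beta(v-y)\}\Bigr\}.
\]
This function is continuous in $(v,u)$, and on $[v_k,v_j]$ it is at most $\max\{L,Y\}$.

Say that $L$ \emph{meets} $Y$ if $L\ge Y$ somewhere on $[v_k,v_j]$, and let $v^*$ be the first such point. Then $L(v^*)=Y(v^*)$. Also $Y_-'(v^*)\le\beta$: this follows from the definition of $\beta$ if $v^*=v_k$, and from $L<Y$ on $[v_k,v^*)$ otherwise. The inner minimum thus equals $Y(v)$ for $v\le v^*$, and it is at most $L(v)$ for $v\ge v^*$. Therefore
\begin{equation}\label{eq:shape}
X^u=Y\text{ on }(-\infty,v^*],\qquad X^u=L\text{ on }[v^*,v_j],
\end{equation}
and $X^u$ is convex.

\medskip\noindent\emph{Step 2: the budget.}
Let $u^0$ be the utility level at which $I_j(v_j)=D_jY(v_j)$. It exists if $j$ is quasilinear, and otherwise it exists if $D_jY(v_j)<w_j$. This inequality is clear for $k=0$. For $k\ge1$ it follows from Lemma \ref{lem:cross}(i) and (ii), since
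\[
0\le D_jY(v_j)\le\rho D_kY(v_j+h)=\rho I_k(v_j+h).
\]
At $u^0$, this display and Lemma \ref{lem:cross} also give
\[
g_j(v_j)\ge\rho g_k(v_j+h)=\rho(D_kY)'(v_j+h)\ge Y(v_j)-Y(v_k).
\]
Thus $L(v_j)\ge Y(v_j)$, which is immediate for $k=0$. So $L$ meets $Y$, and $X^{u^0}\ge Y$ because $L-Y$ is concave.

The continuous function $\phi(u):=D_jX^u(v_j)-I_j(v_j)$ therefore has $\phi(u^0)\ge0$. It is negative for very low $u$. Indeed, for a quasilinear household, $X^u$ does not depend on $u$ and $I_j(v_j)\to\infty$. For a standard one, $X^u\le Y+g_j(v_j)$, $g_j(v_j)\to0$, and $I_j(v_j)\to w_j>D_jY(v_j)$.

Choose $u_j\le u^0$ with $\phi(u_j)=0$, and write $X=X^{u_j}$ and $\xi=X-Y$. Then
\begin{equation}\label{eq:area}
\int_{v_k}^{v_j}\xi=-\Lambda_jY(v_j)\ge0,
\end{equation}
with strict inequality if $u_j<u^0$. In that case $X>Y$ somewhere, so $L$ meets $Y$. Hence \eqref{eq:shape} holds at $u_j$ in either case.

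\medskip\noindent\emph{Step 3: the convex continuation.}
Let $Y_j=X$ up to $v_j$, and define $Y_j(v)=Y_j(v-t_j)+g_j(v)$ recursively on $(v_j,\omega_j)$. This identity also holds at $v_j$, so $Y_j$ is continuous, and (a) holds. At $v_j$, the left derivative of $Y_j$ is at most $\beta$, and the right derivative is $X_+'(v_k)+g_j'(v_j)$.

The latter is at least $\beta$. If $\beta$ equals the first entry of its defining maximum, this follows from $X_+'(v_k)\ge Y_-'(v_k)$. If it equals the second, then $v^*=v_k$ and $X_+'(v_k)=\beta$.

Since $g_j$ is convex, convexity of $Y_j$ up to $v_j+nt_j$ implies convexity on $[v_j,v_j+(n+1)t_j]$, within the domain. By the comparison of derivatives at $v_j$, it then implies convexity up to $v_j+(n+1)t_j$. By induction, $Y_j$ is a schedule.

\medskip\noindent\emph{Step 4: $(Y_j,u_j)$ is adapted to $j$.}
By $\phi(u_j)=0$ and \eqref{eq:deriv}, $\Lambda_jY_j=0$ from $v_j$ on. By \eqref{eq:below} and \eqref{eq:shape}, $\Lambda_jY_j$ is nonincreasing on $[v^*,v_j]$, and hence nonnegative there. Up to $v^*$ it equals $\Lambda_jY$, so $\Lambda_jY(v^*)\ge0$.

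If $k=0$, then $\Lambda_jY=-I_j$ is decreasing, and we are done. Let $k\ge1$, and suppose that $\Lambda_jY(v')<0$ for some $v'<v^*$. After a small increase in the utility level of $j$, we have $\Lambda_jY(v')\le0\le\Lambda_kY(v'+h)$ and $\Lambda_jY(v^*)>0=\Lambda_kY(v^*+h)$. This contradicts Lemma \ref{lem:cross}(iii).

\medskip\noindent\emph{Step 5: property (b).}
Let $k\ge1$. The function $\xi$ vanishes up to $v^*$ and is concave on $[v^*,v_j]$. Hence there is a point $v^\circ\in[v^*,v_j]$ such that $\xi\ge0$ up to $v^\circ$, and $\xi$ is negative and decreasing on $(v^\circ,v_j]$. Together with \eqref{eq:area}, this proves (b) for $v\le v_j$.

Next, $\Lambda_jY(v_j)\le0=\Lambda_kY(v_j+h)$, so Lemma \ref{lem:cross}(iii) gives $\Lambda_jY\le0$ on $[v_j,T]$. For $v$ in this interval,
\[
\int_{v-t_j}^v(Y_j-Y)=\Lambda_jY_j(v)-\Lambda_jY(v)\ge0 .
\]
Stepping back from $v$ by multiples of $t_j$ proves (b) for all $v\le T$.

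\medskip\noindent\emph{Step 6: property (c).}
Let $t_j>t_k$, so that $h=0$. On $[v_k,v_j]$ we have $\Lambda_kY_j(v)=\int_{v-t_k}^v\xi$. This is nonnegative up to $v^\circ$. It is nonincreasing afterward, because there $\xi(v)\le\xi(v-t_k)$. It therefore suffices to check the point $v_j$ when $\xi(v_j)<0$. In that case, Lemma \ref{lem:cross}(i) gives
\[
g_j(v_j)<Y(v_j)-Y(v_k)\le\rho(D_kY)'(v_j)=\rho g_k(v_j).
\]
Since $I_k(v_j)=D_kY(v_j)\ge0$, part (ii) forces $I_j(v_j)>\rho I_k(v_j)$. Using part (i) once more,
\[
\rho D_kY_j(v_j)\ge D_jY_j(v_j)=I_j(v_j)>\rho I_k(v_j).
\]
Thus $\Lambda_kY_j(v_j)>0$.
\end{proof}

\end{document}
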